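\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Lf}{\mathsf{L}}
\begin{document}
\title{All integrable Hubbard chains with nonvanishing correlated hopping
and density-density interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electron chain with eight arbitrary nonzero complex amplitudes of
correlated hopping, and with all on-site and nearest-neighbor
density-density interactions, is classified by its local conservation laws.
Up to explicit transformations only three cases are integrable: two
decoupled $XXZ$ chains, the Bariev chain, and a two-parameter deformation of
the Hubbard model in which a statistical angle is tied to two Coulomb
couplings by $UV=4\sin^2\theta$. For the last family a Lax operator and
commuting charges of every range are constructed. It contains Kundu's
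generalized Hubbard models at $\theta=V=0$ and the model Y2 of Pozsgay and
Vona at $U=V$. Every other chain of the class is proved to have no local
conservation law besides the energy and sums of one-site operators.
\end{abstract}

\noindent{\it PACS numbers}: 71.10.Fd, 02.30.Ik, 75.10.Pq, 05.50.+q

\smallskip
\noindent{\it Key words}: Correlated hopping, extended Hubbard model, local
conservation laws, Lax operator, non-integrability

\smallskip
\noindent{\it Subject Classification}: Exactly Solvable and Integrable Systems
\newpage

In a narrow band the hopping amplitude of an electron depends on the
occupation of the two sites involved, and Hirsch has argued that this
dependence may drive the pairing in the cuprates \cite{hirsch}. In one
dimension such terms can be treated exactly when they respect the
integrability of the Hubbard chain \cite{lw,shastry}. It is therefore natural
to ask precisely when they do.

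Kundu \cite{kundu} found an integrable family $H_{\eta g}$ whose hopping
carries density-dependent phases. These phases are a twist, which can be
moved into the boundary conditions \cite{ss}. Models with pure phases were
later characterized with regard to the coordinate Bethe ansatz \cite{oae}.
Integrable hopping of variable modulus occurs in the Bariev chain
\cite{bariev,zhou}, and in models that also contain pair hopping or spin
exchange \cite{ab,zheng}. Recently Pozsgay and Vona \cite{pv} gave a Bethe
ansatz for a spin chain Y2 with hopping phases and an Ising term, noting that
its integrability was not rigorously established. In the opposite direction,
Shiraishi's method \cite{shiraishi} has excluded local conservation laws in
many spin chains \cite{scs,hokkyo}, in the Hubbard model in higher dimensions
and in the Holstein model \cite{futami}. All local laws of the ordinary
Hubbard chain are also known \cite{fukai}. As far as we know, no necessary and
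sufficient condition has been given for general correlated hopping.

We obtain such a condition for the Hamiltonian
$H=\sum_j(h_j+Uz_{j\up}z_{j\dn})$, where $z_{j\sigma}=n_{j\sigma}-\frac12$ and
\begin{align}
h_j={}&\big[c^\dag_{j+1\up}c_{j\up}\,a(n_{j\dn},n_{j+1\dn})
+c^\dag_{j+1\dn}c_{j\dn}\,b(n_{j\up},n_{j+1\up})+{\rm h.c.}\big]\nonumber\\
&+Vz_{j\up}z_{j+1\dn}+V'z_{j\dn}z_{j+1\up}
+\sum_\sigma W_\sigma z_{j\sigma}z_{j+1\sigma}. \label{H}
\end{align}
The eight amplitudes $a_{mn}=a(m,n)$ and $b_{mn}=b(m,n)$ are arbitrary
\emph{nonzero} complex numbers, and the five couplings are real. A chemical
potential and a longitudinal field may be added without affecting what
follows.

A \emph{local conservation law} of range $k$ is an operator $Q=\sum_jQ_j$
commuting with $H$ on a ring of $L>2k$ sites, where $Q_j$ acts on the sites
$j,\dots,j+k-1$ and $k$ is minimal. Translation invariance is not assumed. We
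call $Q$ \emph{trivial} if it is a linear combination of $H$ and one-site
operators, and \emph{neutral} if it commutes with both particle numbers
$N_\up,N_\dn$.

Two chains are \emph{equivalent} if they are related by a rescaling of $H$
and by the following maps. Spin exchange interchanges $a$ and $b$, $V$ and
$V'$, $W_\up$ and $W_\dn$. Reflection gives $a_{mn}\to\bar a_{nm}$,
$b_{mn}\to\bar b_{nm}$, $V\leftrightarrow V'$. The particle-hole map
$c_{j\dn}\to(-1)^jc^\dag_{j\dn}$ gives $a_{mn}\to a_{1-m,1-n}$,
$b_{mn}\to\bar b_{mn}$ and reverses the signs of $U,V,V'$. The last map is the
change of phases \cite{kundu,ss}
\begin{equation}
a_{mn}\to e^{i(\phi_\up+\omega m+\omega'n)}a_{mn},\qquad
b_{mn}\to e^{i(\phi_\dn-\omega'm-\omega n)}b_{mn}, \label{phase}
\end{equation}
generated on the infinite chain by
$\sum_{j,\sigma}j\phi_\sigma n_{j\sigma}+\omega\sum_{j>l}n_{j\up}n_{l\dn}
-\omega'\sum_{j<l}n_{j\up}n_{l\dn}$. This generator couples an interval to its
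exterior only through the particle numbers of the interval. Hence
(\ref{phase}), like the other maps, preserves the range of neutral operators.

Our result is the following. \emph{The chain (\ref{H}) has a nontrivial local
conservation law if and only if it is equivalent to one of the chains}
\begin{align}
&a_{mn}=e^{i\theta n},\ \ b_{mn}=e^{i\theta m},
&&V'=W_\sigma=0,\quad UV=4\sin^2\theta; \tag{A}\\
&a_{mn}=u^{n},\ \ b_{mn}=u^{m}\ \ (u>0), &&U=V=V'=W_\sigma=0; \tag{B}\\
&a_{mn}=a,\ \ b_{mn}=b, &&U=V=V'=0. \tag{C}
\end{align}
\emph{Each of these has mutually commuting local conservation laws of every
range.}

Here (B) is the Bariev chain and (C) is a pair of decoupled $XXZ$ chains. The
whole family $H_{\eta g}$ of \cite{kundu} arises from the line $\theta=V=0$ of
(A) through (\ref{phase}) with $\omega=\eta-g$, $\omega'=\eta+g$. The curve
$U=V$ is the model Y2. We are not aware of an earlier appearance of the
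general member of (A). We first derive the list for neutral laws, then prove
the integrability of (A), and finally treat laws that change the particle
numbers.

\medskip
Let us begin with one up electron at $x_1$ and one down electron at $x_2$. For
the wave function $\zeta^{x_2}\psi(x_1-x_2)$ with $|\zeta|=1$, the Hamiltonian
reduces, up to a constant, to the Hermitian Jacobi matrix
\begin{equation}
(J\psi)(r)=T_{r-1}\psi(r-1)+\bar T_r\psi(r+1)+v_r\psi(r). \label{J}
\end{equation}
Here $T_r=T\equiv a_{00}+\zeta\bar b_{00}$ and $v_r=0$, except for
\[
T_{-1}=a_{01}+\zeta\bar b_{10},\qquad T_0=a_{10}+\zeta\bar b_{01},\qquad
(v_{-1},v_0,v_1)=(V,U,V').
\]
Take $\zeta$ such that no $T_r$ vanishes, and absorb the phases of the $T_r$
into $\psi$. By the equations at $r=0,\pm1$, a wave $w^r$ passes the origin
without reflection only if
\[
\frac{|T_{-1}|^2}{|T|w-V}+\frac{|T_0|^2}{|T|w^{-1}-V'}=|T|(w+w^{-1})-U .
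\]
If this holds for infinitely many $w$, it is an identity. Comparing the poles
at $w=0$ and $w=\infty$, and then the constant terms, we find
\begin{equation}
U=V=V'=0,\qquad |T_{-1}|=|T_0|=|T|. \label{transp}
\end{equation}
We call the chain \emph{transparent} if (\ref{transp}) holds for all $\zeta$.
Otherwise, for all but finitely many $\zeta$, there is reflection at all but
finitely many energies.

The origin of the constraint in (A) is already visible here. Put
$q=e^{i\theta}$, $w_i=e^{ip_i}$ and $\zeta=w_1w_2$. Take the wave
$w_1^{x_1}w_2^{x_2}+{\cal R}\,w_2^{x_1}w_1^{x_2}$ for $x_1<x_2$ and
${\cal T}w_1^{x_1}w_2^{x_2}$ for $x_1\ge x_2$. The contact conditions are
\begin{align*}
(q+\zeta/q)\,{\cal T}&=1+\zeta-Vw_2+(1+\zeta-Vw_1)\,{\cal R},\\
(q+\zeta/q)(w_2+w_1{\cal R})&=(1+\zeta-Uw_1)\,w_2{\cal T}.
\end{align*}
For $UV=4\sin^2\theta$ one has
$(q+\zeta/q)^2-UV\zeta=(1+\zeta)(q^2+\zeta/q^2)$. A factor $1+\zeta$ then
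cancels in the solution, leaving
\begin{equation}
{\cal T}=\frac{\lambda_1-\lambda_2}{q^{-1}\lambda_1-q\lambda_2-\frac i2(U+V)},
\qquad \lambda_i=\sin(p_i-\theta). \label{amp}
\end{equation}
In the variables $\Lambda_i=\lambda_i+(U+V)/(4\sin\theta)$ this is the
six-vertex amplitude $(\Lambda_1-\Lambda_2)/(q^{-1}\Lambda_1-q\Lambda_2)$. Thus
for $\sin\theta\ne0$ the scattering is trigonometric, whereas the twists of
\cite{kundu} leave it rational.

\medskip
We now determine the longest terms of an arbitrary conservation law. Let
$S[i,j]$ be the span of the products $o_i\cdots o_j$ of one-site operators with
$o_i$ and $o_j$ traceless. For $L>2k$ the spaces belonging to arcs of at most
$k+1$ sites are linearly independent. So $[H,Q]=0$ holds arc by arc, and we may
work on the infinite chain with periodic coefficients. The reductions
(\ref{desc}) and (\ref{M}) below are due to Hokkyo \cite{hokkyo}. We prove
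them in the form needed, because his uniqueness hypothesis on two-site
operators fails for some of our chains.

Commutation with $h_j$ maps $S[i,j]$, $i<j$, injectively into $S[i,j+1]$, and
the same is true at the left end. Indeed, an operator of definite parity on
site $j$ that commutes with $h_j$ must (anti)commute with $c_\up a(n_\dn,0)$,
$c_\dn b(n_\up,0)$ and their adjoints. Since no amplitude vanishes, these
generate the full one-site algebra, and the operator is a scalar. It follows
that for $k\ge3$, $X\in S[1,k]$ and $X'\in S[2,k+1]$,
\begin{equation}
[h_k,X]=[h_1,X']\quad\Longrightarrow\quad
X=[h_1,Z],\ \ X'=[h_k,Z]\ \ \mbox{with } Z\in S[2,k]. \label{desc}
\end{equation}
To see this, apply a left inverse of the map $o_k\mapsto[h_k,o_k]$ on traceless
operators. It acts only on the sites $k,k+1$, so it can be moved inside the
commutator with $h_1$, and it gives $X=[h_1,Z]$. Then
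$[h_1,X'-[h_k,Z]]=0$, and injectivity gives the second formula.

Let $X_j\in S[j,j+k-1]$ be the longest terms of $Q$, with $k\ge2$. The terms of
$[H,Q]$ on $k+1$ sites give $[h_{j+k-1},X_j]+[h_j,X_{j+1}]=0$. By (\ref{desc}),
$X_j=[h_{j+k-2},Z_j]$, where the $Z_j$ obey the same equation with $k-1$ in
place of $k$. Repeating this, we reach
\begin{equation}
X_j=[h_{j+k-2},\dots[h_{j+1},Y_j]\dots],\qquad
[h_{j+1},Y_j]=[Y_{j+1},h_j], \label{top}
\end{equation}
with $0\ne Y_j\in S[j,j+1]$. The second equation and injectivity show that
$Y_j$ adds or removes at most one electron on each of its two sites.

Suppose now that $Q$ is neutral. Split $h=h^0+\sum_\chi h^\chi$ into its
diagonal part and the four hops $\chi=R\sigma,L\sigma$, which move an electron
of spin $\sigma$ to the right or left. Split $Y$ in the same way. If
$y_j(m,n)$ is the amplitude of $Y_j^{R\up}$, then (\ref{top}) gives
$y_j(m,n)/a_{mn}=y_{j+1}(n,l)/a_{nl}$ for all $j,m,n,l$. This ratio is therefore
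a constant. The same holds for the other hops, so $Y_j^\chi=y_\chi h_j^\chi$.
The remaining components of (\ref{top}) are
\begin{equation}
(y_\chi-y_{\chi'})[h^{\chi'}_{j+1},h^\chi_j]=0,\qquad
[\,Y^0_j-y_\chi h^0_j,\ h^\chi_{j\pm1}]=0. \label{link}
\end{equation}
By the second relation, $Y^0$ consists of the terms of $h^0$, and a term
containing $z_\sigma$ is multiplied by a factor equal to both $y_{R\sigma}$ and
$y_{L\sigma}$. Hence the four numbers $y_\chi$ determine $Y$, and
\begin{equation}
W_\sigma\ne0\ \Rightarrow\ y_{R\sigma}=y_{L\sigma},\qquad
(V,V')\ne(0,0)\ \Rightarrow\ \mbox{all $y_\chi$ are equal}. \label{eq}
\end{equation}
The longest terms are translation invariant, so we may average $Q$ over
translations. For a nontrivial $Q$, either the $y_\chi$ are not all equal, or
$k\ge3$ and $Y=h$ after normalization.

\medskip
Next we let $Q$ act on two electrons. This gives a lattice version of the
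familiar restriction that higher charges impose on scattering \cite{parke}.
Write $d=k-1$, $a=a_{00}$ and $b=b_{00}$. After subtraction of its vacuum value,
$Q$ becomes a band matrix $Q(\zeta)$ commuting with $J$, whose entries are
Laurent polynomials in $\zeta$. Far from $r=0$, $J$ multiplies $w^r$ by
$E=T/w+\bar Tw$, and $Q(\zeta)$ multiplies it by the sum of the two
one-electron eigenvalues, $\Sigma(w)=\sum_{|n|\le d}\Sigma_nw^n$. From
(\ref{top}),
\begin{equation}
\Sigma_{-d}=y_{R\up}a^d-y_{L\dn}(-\zeta\bar b)^d,\qquad
\Sigma_{d}=y_{R\dn}(b/\zeta)^d-y_{L\up}(-\bar a)^d. \label{ext}
\end{equation}

Let $Q$ be nontrivial and the chain not transparent. A solution of
$J\psi=E\psi$ is fixed by its values on the far left. The one equal to $w^r$
there is thus an eigenvector of $Q(\zeta)$, with eigenvalue $\Sigma(w)$. On the
far right it generically contains the other wave of energy $E$. So $\Sigma$ is
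invariant under $w\to T/(\bar Tw)$, and in particular
\[
\Sigma_{-d}\,(\bar a+b/\zeta)^d=\Sigma_d\,(a+\zeta\bar b)^d
\]
identically in $\zeta$. If $|a|\ne|b|$, the two brackets have different zeros.
Then $\Sigma_{-d}=CT^d$ and $\Sigma_d=C\bar T^d$ with a constant $C$. By
(\ref{ext}), either all $y_\chi$ vanish, or $d=1$ and they are all equal. Both
possibilities are excluded. Hence $|a|=|b|$, so that $\bar T/T=b/(\zeta a)$, and
we conclude:
\begin{equation}
\mbox{not transparent}\quad\Longrightarrow\quad
|a_{00}|=|b_{00}|,\quad y_{R\up}=y_{R\dn},\quad y_{L\up}=y_{L\dn}. \label{mass}
\end{equation}

In this situation $\Sigma$ is a polynomial in $E$,
\[
\Sigma=P(E)=\Sigma_0+\sum_{n=1}^d\Sigma_{-n}T^{-n}
\big[(T/w)^n+(\bar Tw)^n\big],
\]
where the bracket is a polynomial in $E$ and $|T|^2$ that equals $E^n$ at $T=0$.
The matrix $D=Q(\zeta)-P(J)$ commutes with $J$ and has finitely many nonzero
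entries. If $r$ were its last nonzero row, row $r+1$ of $JD$ would be nonzero
and that of $DJ$ zero. Thus $Q(\zeta)=P(J)$. Multiplying by $T^d$ and letting
$\zeta\to-a/\bar b$, where $T=0$, we get $(y_{R\up}-y_{L\dn})J^d=0$ at that
point. A nilpotent Hermitian matrix vanishes, and a chain with $U\ne0$ is never
transparent. Therefore
\begin{equation}
y_{R\up}\ne y_{L\dn}\quad\Longrightarrow\quad U=0. \label{U0}
\end{equation}

This settles the case of unequal $y_\chi$. A particle-hole map interchanges
$y_{R\sigma}$ and $y_{L\sigma}$, so we may assume $y_{R\up}\ne y_{L\dn}$. Then
$U=V=V'=0$ by (\ref{eq}) and (\ref{U0}). The first relation (\ref{link}), taken
in both orders, reads
\begin{equation}
a_{m0}\bar b_{1l}=a_{m1}\bar b_{0l},\qquad
a_{0l}\bar b_{m1}=a_{1l}\bar b_{m0}. \label{comm}
\end{equation}
After (\ref{phase}) we thus have $a_{mn}=a\alpha_1^m\alpha_2^n$ and
$b_{mn}=b\alpha_2^m\alpha_1^n$ with positive constants. For
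$\alpha_1=\alpha_2=1$ this is (C). Otherwise the chain is not transparent, since
$T_{-1}=\alpha_2T$ and $T_0=\alpha_1T$. Then (\ref{mass}) gives $a=b$ and
$y_{R\up}=y_{R\dn}\ne y_{L\dn}=y_{L\up}$, whence $W_\sigma=0$. The image under
the down-spin particle-hole map has $y_{R\up}\ne y_{R\dn}$, so it must be
transparent. This means $|\alpha_1+\zeta\alpha_2|=|\alpha_1\alpha_2+\zeta|$, or
$(1-\alpha_1^2)(1-\alpha_2^2)=0$. Up to reflection we have found (B).

\medskip
In the other case, $Y=h$ and $k\ge3$, the problem can be reduced to three
sites. Identify densities related by a translation. Let $\R$ and $\Lf$ denote
commutation with the $h_j$ that extends a density by one site to the right or
to the left. These maps commute, $\R h=-\Lf h$, and the longest term of $Q$ is
$K_k=\R^{k-2}h$. Let $G$ be the on-site part of $H$, and let $\Omega_k$ be the
component in $S[1,k]$ of $[h_1+\dots+h_{k-1}+G,K_k]$. The terms of $[H,Q]$ on
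$k$ sites show that $\Omega_k$ lies in the image of $\R+\Lf$.

Let $A$ and $B$ be the components in $S[1,3]$ of $[h_2,[h_2,h_1]]$ and
$[h_1,[h_1,h_2]]$. Commuting the relation $[h_3,h_1]=0$ twice with $h_2$ gives
$[h_2,K_4]=\frac12(\R A+\Lf B)$. Each $h_m$ commutes with all $h_j$ except
$h_{m\pm1}$, so
\begin{align*}
\Omega_k={}&(-\Lf)^{k-3}A-\R^{k-3}B
+\tfrac12\sum_{m=2}^{k-2}\R^{k-2-m}(-\Lf)^{m-2}(\R A+\Lf B)\\
&+\sum_{m=1}^{k-1}\R^{k-1-m}(-\Lf)^{m-1}[G,h].
\end{align*}
Modulo the image of $\R+\Lf$ we may replace $-\Lf$ by $\R$, which yields
$\Omega_k\equiv\frac12(k-1)\R^{k-3}\Omega_3$. By (\ref{desc}), a relation
$\R\Omega=(\R+\Lf)X$ implies $\Omega=(\R+\Lf)Z$ whenever $\Omega$ has length at
least three. So the factors $\R$ can be removed one at a time. There is
therefore a two-site density $X$, which we may take neutral and
anti-Hermitian, such that
\begin{equation}
M=[h_1+h_2+G,[h_2,h_1]]+[h_2,X_1]+[h_1,X_2] \label{M}
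\end{equation}
is the sum of an operator on the sites $1,2$ and one on the sites $2,3$. An
element of $M$ that changes both outer sites must vanish. An element that
changes site 1 but not site 3 must be independent of the state of site 3.

Four kinds of elements suffice. We order all up operators before the down
ones, so that hops carry no signs, and write $\hat m=m-\frac12$. Any conclusion
also holds for all equivalent chains.

First let a pair leave site 1, its down electron going to the empty site 2 and
its up electron to site 3, which holds $l$ down electrons. If $X_p$ is the
pair-hopping element of $X$, then
\[
a_{1l}\,(X_p-a_{10}b_{01}-a_{01}b_{10})+2a_{0l}\,a_{10}b_{00}=0 .
\]
So $a_{0l}/a_{1l}$ does not depend on $l$. The same applies to $b$, and the
amplitudes factorize:
\begin{equation}
a_{mn}=a\,\alpha_1^m\alpha_2^n,\qquad b_{mn}=b\,\beta_1^m\beta_2^n. \label{rank}
\end{equation}

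Second, let a single up electron go from site 1 to site 3 past the down
occupations $m,n,l$. Writing the amplitude of $X^{R\up}$ as $x(m,n)a_{mn}$, we
get $x(m,n)-x(n,l)+(U+V)(l-n)+(U+V')(n-m)=0$. Hence
\[
x(m,n)=(U+V')\hat m+(U+V)\hat n+C_\up
\]
with a constant $C_\up$. The down electrons give a constant $C_\dn$ in the same
way.

Third, let an up electron go only from site 1 to site 2, with the same down
occupations and with $\nu$ up electrons on site 3. The hop changes $h^0_2$ by
$e=V\hat l+W_\up\hat\nu$. After division by $a_{mn}$, the term $[h_2,X_1]$
contributes $e\,x(m,n)$, and $[h_1,X_2]$ is purely imaginary. The diagonal
parts of the double commutator contribute $e[e+(U-V)\hat n+(V'-U)\hat m]$. The
rest comes from an electron hopping forth and back on the second bond. The real
part of the total is
\begin{equation}
e\,(e+2U\hat n+2V'\hat m+C)+|a_{nl}|^2+(1-\delta_{nl})|b_{0\nu}|^2\gamma_n,
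\label{F}
\end{equation}
where $C={\rm Re}\,C_\up$ and
\[
\gamma_n=1+|\beta_1|^2-2|\alpha_2|^{-2n}\,{\rm Re}(\alpha_2\beta_1).
\]
The expression (\ref{F}) must not depend on $\nu$ or $l$. Its dependence on $m$
gives $VV'=V'W_\up=0$, and so by reflection and spin exchange
\[
VV'=VW_\sigma=V'W_\sigma=0 .
\]

Suppose that some $W_\sigma$ is nonzero, say $W_\up$. Then $V=V'=0$, and
(\ref{F}) at $l=n$ gives $U=0$. As the fourth element take the up hop $1\to2$
together with the down hop $2\to3$, with $m$ down electrons on site 1 and $\nu$
up electrons on site 3. It gives
\[
(\alpha_2\beta_1-1)(C_\up-C_\dn+2W_\up\hat\nu-2W_\dn\hat m)=0,
\]
so $\alpha_2\beta_1=1$. The particle-hole image of this relation is
$\alpha_2=\bar\beta_1$, and reflection gives $\alpha_1\beta_2=1$ and
$\alpha_1=\bar\beta_2$. All four factors are then phases that (\ref{phase})
removes, and we have (C).

We are left with $W_\sigma=0$ and $VV'=0$. Independence of (\ref{F}) from $l$
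now means, for $\nu=0,1$,
\begin{align}
|a|^2(|\alpha_2|^2-1)+|b|^2|\beta_2|^{2\nu}\gamma_0&=V(U-C), \label{F0}\\
|a\alpha_1|^2(1-|\alpha_2|^2)+|b|^2|\beta_2|^{2\nu}\gamma_1&=V(U+C). \label{F1}
\end{align}

Assume that $U,V,V'$ do not all vanish. Then no particle-hole image of the
chain is transparent. After rescaling, (\ref{mass}) gives
$|a|=|b|=|\alpha_1\alpha_2|=|\beta_1\beta_2|=1$. Orient the chain so that $V=0$.
At $\nu=0$, (\ref{F0}) reads $|\alpha_2-\bar\beta_1|^2=0$. At $\nu=1$ it then
reads $(|\alpha_2|^2-1)(1-|\alpha_2|^{-2})=0$. So all four factors are phases,
and $\alpha_2\beta_1=1$. Now reflect the chain, which gives $V'=0$ and
$\alpha_1\beta_2=1$. By (\ref{phase}) we can arrange
$a=b=\alpha_1=\beta_2=1$ and $\alpha_2=\beta_1=e^{i\theta}$. Then
$\gamma_0=\gamma_1=4\sin^2\theta$, and the sum of (\ref{F0}) and (\ref{F1}) is
$UV=4\sin^2\theta$. This is (A).

Assume instead that all interactions vanish. If $|\alpha_2|=1$, then
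(\ref{F0}) gives $\gamma_0=|\alpha_2-\bar\beta_1|^2=0$, and (\ref{phase})
removes the pair $\alpha_2,\beta_1$. Reflection combined with spin exchange
interchanges $\alpha_2$ and $\bar\beta_1$, so the same holds if $|\beta_1|=1$.
Likewise the pair $\alpha_1,\beta_2$ is removable if one of its members is a
phase. If both pairs are removable we have (C). Otherwise we may assume that
$u=|\alpha_2|$ and $v=|\beta_1|$ both differ from 1. Then (\ref{F0}) forces
$|\beta_2|=1$, so we can take $\alpha_1=\beta_2=1$. The sum of (\ref{F0}) and
(\ref{F1}) becomes
\[
v+v^{-1}=(u+u^{-1})\cos\Theta,\qquad \Theta=\arg(\alpha_2\beta_1),
\]
and the same equation holds with $u$ and $v$ interchanged. Hence $\cos\Theta=1$
and $v=u^{\pm1}$. A particle-hole map, if needed, makes $v=u$, and then
(\ref{F0}) gives $|a|=|b|$. This is (B). The list is thus complete for neutral
laws.

\medskip
We turn to the integrability of (A). Arrange the orbitals on a zigzag line,
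with $(j,\dn)$ at $m=2j$ and $(j,\up)$ at $m=2j+1$. A Jordan-Wigner
transformation for each species, which keeps neutral operators local, and a
choice of $\phi_\sigma$ in (\ref{phase}) bring (A) to the form
\begin{equation}
H=\sum_m\big(\sigma^+_{m+1}\sigma^-_{m-1}\,q^{z_m}+{\rm h.c.}\big)
+\sum_mU_mz_mz_{m+1}, \label{zig}
\end{equation}
with $z_m=\pm\frac12$, $U_{2j}=U$ and $U_{2j+1}=V$. For $U=V=2\sin\theta$ this
is, up to reflection and a constant, the model Y2 of \cite{pv} with
$\gamma=\theta/2$.

As in Shastry's treatment of the Hubbard model \cite{shastry}, we couple two
free-fermion six-vertex models. Let $z_m,z'_m$ be the incoming and outgoing
spins of vertex $m$, and let $\epsilon_{m-1},\epsilon_{m+1}=\pm\frac12$ be its
horizontal edges. The edge $\epsilon_m$ belongs to the other species. The ice
rule $\epsilon_{m-1}+z_m=\epsilon_{m+1}+z'_m$ allows three types of vertex. We
list their weights $\varpi$, which depend on a spectral parameter $\tau$,
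together with two numbers needed later:
\[
\begin{array}{c|l|ccc}
\mbox{type}&&\varpi&\varphi&\kappa\\ \hline
{\rm I}&z_m=z'_m=\epsilon_{m\pm1}&1&-\tau&\frac12\\
{\rm II}&z_m=z'_m=-\epsilon_{m\pm1}&\tau&1/\tau&-\frac12\\
{\rm III}&z_m\ne z'_m&c=\sqrt{1+\tau^2}&0&0
\end{array}
\]
The Lax operator takes the auxiliary state $(\epsilon_{m-1},\epsilon_m)$ to
$(\epsilon_m,\epsilon_{m+1})$. Its nonzero elements and the periodic transfer
matrix are
\begin{equation}
{\cal L}_m=\varpi_m\;q^{-\epsilon_mz_m}\;\xi_m^{\,2\epsilon_m\epsilon_{m+1}},
\qquad
\langle z'|t(\tau)|z\rangle=\sum_\epsilon\prod_m{\cal L}_m . \label{lax}
\end{equation}
The couplings $\xi_m$ have period two. We define them through
$\rho=\xi_{m-1}\xi_m$ and $r_m=\xi_{m-1}/\xi_m$ by
\begin{equation}
S\,(r_m-r_m^{-1})=U_m-U_{m-1},\qquad \rho S_+-\rho^{-1}S_-=U+V, \label{curve}
\end{equation}
where $S=\tau+1/\tau$ and $S_\pm=\tau q^{\pm1}+q^{\mp1}/\tau$. We take the branch
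that is analytic near $\tau=0$ and has $\log\xi_m=i\theta/2$ there. For
$\theta=V=0$, $\rho=e^{2h}$ and $\tau=\tan\lambda$, (\ref{curve}) is Shastry's
relation $\sinh2h=\frac U4\sin2\lambda$.

We verify $[H,t(\tau)]=0$ directly, in the manner of \cite{mw}. Consider a term
of $Ht$ or $tH$ in which a particle hops across site $m$. In the intermediate
row add $1$ to $\epsilon_m$ for a hop to the right, and $-1$ for a hop to the
left. This gives a solution $\epsilon$ of the ice rule for $z,z'$, and we collect
the terms according to this $\epsilon$. In $Ht$ the hop carries the phase
$q^{\pm z'_m}$. In $tH$ it carries $q^{\pm z_m}$, but it also changes the factors
$q^{-\epsilon z}$ at $m-1$ and $m+1$ by
$q^{\pm(\epsilon_{m-1}-\epsilon_{m+1})}=q^{\pm(z'_m-z_m)}$. So the two phases
agree. If $\epsilon_m=\pm\frac32$, there is one term from each product. They
differ by interchanging a vertex I and a vertex II, and they cancel.

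Now let all edges be $\pm\frac12$, and divide by the weight of this
configuration. Put $s_m=4\epsilon_m\epsilon_{m+1}=\pm1$. The hopping phase and
the change of the coupling factors combine into
\[
\Gamma_m=q^{2\epsilon_m(z_m+z'_m)}\,\xi_{m-1}^{-s_{m-1}}\,\xi_m^{-s_m}.
\]
For a term of $Ht$, vertex $m-1$ must be of type II or III, and its weight
changes by $c/\tau$ or $\tau/c$. Vertex $m+1$ must be of type I or III, and its
weight changes by $c$ or $1/c$. For $tH$ the two vertices exchange their roles.
Since $c^2=1+\tau^2$, the difference is $\varphi_{m-1}-\varphi_{m+1}$ in all nine
cases. We must therefore show that $\sum_mP_m=0$, where
\[
P_m=\varphi_m\Gamma_{m+1}-\varphi_{m+1}\Gamma_m
+U_m(z'_mz'_{m+1}-z_mz_{m+1}).
\]

Fix $m$ and write $s=s_m$. Each of $\Gamma_m$ and $\Gamma_{m+1}$ equals
$(q/\rho)^s$, $(q\rho)^{-s}$ or $r_m^s$, according as its own vertex is of type
I, II or III. The last bracket equals $s\kappa_m$ if vertex $m+1$ is of type III,
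$-s\kappa_{m+1}$ if vertex $m$ is of type III, and zero if neither is. Hence
\begin{equation}
P_m=r_m^s(\varphi_m-\varphi_{m+1})+sU_m(\kappa_m-\kappa_{m+1}) \label{Pm}
\end{equation}
whenever the two types agree or one of them is III. For the pair of types I and
II, (\ref{Pm}) with $s=\pm1$ amounts to
\[
U_m=Sr_m-\rho^{-1}S_-,\qquad U_m=\rho S_+-Sr_m^{-1}.
\]
The sum of these equations follows from (\ref{curve}). Their difference is
$S(r_m+r_m^{-1})=\rho S_++\rho^{-1}S_-$. Both sides behave as $2/\tau$ for small
$\tau$, and by (\ref{curve}) their squares are $(U-V)^2+4S^2$ and
$(U+V)^2+4S_+S_-$. They agree precisely because
\[
UV=4\sin^2\theta=S^2-S_+S_- .
\]
So (\ref{Pm}) always holds. In $\sum_mP_m$ a vertex of type III then contributes
nothing, and it has $s_{m-1}=-s_m$. A vertex of type I or II has $s_{m-1}=s_m$
and contributes $s_m(r_m-r_m^{-1})(\varphi_m+S\kappa_m)$. For both of these types
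$\varphi+S\kappa=\frac12(1/\tau-\tau)$. Thus
\[
\sum_mP_m=\tfrac14(1/\tau-\tau)\sum_m(r_m-r_m^{-1})(s_{m-1}+s_m)=0,
\]
since $r_{m+1}=1/r_m$. This proves $[H,t(\tau)]=0$.

At $\tau=0$ the surviving vertices have $\epsilon_{m+1}=z_m$,
$z'_m=\epsilon_{m-1}$ and ${\cal L}_m=1$. The Lax operator of a unit cell is
then the permutation, and $t(0)$ is the translation. By the standard expansion
about such a point \cite{luscher},
\[
t^{-1}\partial_\tau t=\sum_{k\ge2}\tau^{k-2}Q^{(k)},
\]
where on a long ring $Q^{(k)}$ is a sum of local terms on $k$ cells. Its longest
term is the $(k-1)$-fold nested commutator of adjacent densities of $Q^{(2)}$.
To first order in $\tau$, a vertex II produces the hop in (\ref{zig}), while
(\ref{curve}) gives $2\partial_\tau\log\xi_m=U_{m-1}$. So $Q^{(2)}=H$, and
$Q^{(k)}$ is a conservation law with longest term $K_k\ne0$. Its range is exactly
$k$.

These laws commute with one another. The commutator of two of them is a
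neutral, translation invariant local law that vanishes on the vacuum and on all
one-electron states. If its range were at least two, (\ref{top}) would give it a
nonzero one-electron amplitude. So it is a multiple of $\sum_jn_{j\up}n_{j\dn}$.
This operator is not conserved, and the multiple is zero. This proves the
assertion for (A), and in particular the integrability of Y2 in the sense of
\cite{pv}. For (B) and for the $XXZ$ chains of (C), the Hamiltonian is known to
be the logarithmic derivative of commuting transfer matrices at a point where the
Lax operator is the permutation \cite{zhou,luscher}. The same expansion gives
their commuting laws.

\medskip
It remains to consider laws that change the particle numbers, as the generators
of a spin or pairing symmetry do. We show that one of range $k\ge2$ exists only
for chains already in the list. We may assume that $Q$ has a definite momentum
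and changes $(N_\up,N_\dn)$ by a definite amount $\delta\ne0$. Equation
(\ref{top}) still holds. After particle-hole maps and spin exchange, $\delta$ is
therefore $(1,0)$, $(2,0)$ or $(1,-1)$.

For $\delta=(1,0)$, each term of $Y_j$ is diagonal on one of its sites. Consider
the part of (\ref{top}) that is diagonal on site $j$ and adds an up electron on
site $j+2$. Its right side vanishes. Since $a_{nl}\ne0$, so does the part of $Y_j$
that is diagonal on site $j$. The mirror argument removes the other part, so this
case does not occur.

For $\delta=(2,0)$ we have
$Y_j=c^\dag_{j+1\up}c^\dag_{j\up}y_j(n_{j\dn},n_{j+1\dn})$, and (\ref{top}) gives
$a_{nl}y_j(m,n)=-\bar a_{mn}y_{j+1}(n,l)$. So no $y_j(m,n)$ vanishes, and $Q$
creates from the vacuum a pair at distance $d=k-1$ with nonzero amplitude. The
amplitude of $[Q,Q^\dag]$ for moving a single electron by $2d$ sites is, up to
sign, one such amplitude times the conjugate of another. Hence $[Q,Q^\dag]$ is a
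neutral law of range $2k-1\ge3$ on the infinite chain, and the chain is in the
list.

For $\delta=(1,-1)$, $Y_j$ is the sum of
$c^\dag_{j+1\up}c_{j\dn}\,y_j(n_{j\up},n_{j+1\dn})$ and a similar hop to the left.
Now (\ref{top}) gives
\[
y_j(m,n)\,a_{nl}=b_{mn'}\,y_{j+1}(n',l)\qquad\mbox{for all } m,n,n',l .
\]
If the hop to the right is present, no $y_j(m,n)$ vanishes. Moreover
(\ref{rank}) holds with $\alpha_1\alpha_2=\beta_1\beta_2=1$, and
$y_j(m,n)\propto\beta_1^m\alpha_2^n$. If both hops are present, $[Q,Q^\dag]$ again
moves a single electron by $2d$ sites, and we are done. Otherwise, after a
reflection, only the hop to the right is present. By (\ref{top}), $Y_j$ then
commutes with $h^{R\dn}_{j+1}$, $h^{L\dn}_{j+1}$ and $h^0_{j\pm1}$. These
conditions give $\alpha_2\beta_1=1$, $\alpha_2=\bar\beta_1$ and $V=W_\sigma=0$. A
product of one-site unitaries now makes the amplitudes positive constants $a,b$.
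Since $ay_j=by_{j+1}$ and $Q$ has a definite momentum, $a=b$ and $Q$ is translation
invariant.

Apply this $Q$ to a generic plane-wave state of two down electrons, which is an
exact eigenstate. The result solves $J\psi=E\psi$ and equals one and the same
nonzero free solution $\psi_0$ on the far left and on the far right. The potential
sits only at $r=0$ and $r=1$, so recursion from both sides gives $\psi=\psi_0$
everywhere. Hence $U\psi_0(0)=V'\psi_0(1)=0$. A nonzero free solution cannot vanish
at two adjacent points, so $UV'=0$. Up to reflection this is (A) with $\theta=0$,
and the classification is proved.

\medskip
Several consequences can be read off from the list. When the only interaction is
$U\ne0$, the family $H_{\eta g}$ of \cite{kundu}, up to scale and the constant
phases $\phi_\sigma$, exhausts the integrable correlated hoppings. In particular
the Hubbard chain with two different finite masses has no nontrivial local law.
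For real, nonzero, spin-independent amplitudes $t_{AA},t_{AB},t_{BB}$ in the
notation of \cite{aa}, such a law requires $t_{AA}=t_{BB}=\pm t_{AB}$. This
excludes Hirsch's chain, whose amplitudes are $t$, $t-X$, $t-2X$, for every $U$ and
every $X\ne0,t/2,t$. The usual extended Hubbard interaction, $V=V'=W_\sigma\ne0$,
destroys integrability for every choice of $U$ and of the nonzero amplitudes. An
angle $\theta$ that cannot be removed by (\ref{phase}) also destroys the
integrability of the Hubbard chain, but the single term with $V=4\sin^2\theta/U$
restores it.

Our argument concerns strictly local laws and does not address quasi-local ones.
It uses the nonvanishing of the amplitudes from the outset, so it does not cover
constrained chains such as the solvable case $t_{AB}=0$ \cite{aa}. Pair hopping and
spin exchange are also outside the class (\ref{H}). For the family (A) we did not
need an $R$-matrix intertwining the Lax operators (\ref{lax}). Its explicit form
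remains to be found, as does the symmetry that replaces the twisted Yangian of
\cite{kundu}. The amplitude (\ref{amp}) suggests a quantum affine algebra.

\end{document}
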